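# Almost optimal bounds for augmenting trees with two shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to add $k$ shortcuts to an edge-weighted $n$-vertex tree so as to minimize its diameter, when shortcut costs are revealed by an oracle. For metric costs, one optimal shortcut can be found in $O(n\log n)$ time [Bilò, ISAAC 2018], whereas three or more require $\Omega(n^2)$ queries on trees with many leaves [Bilò, Gualà, Leucci, and Pepè Sciarria, JCSS 2025]. The latter paper asks whether $o(n^2)$ queries suffice for two shortcuts in a tree, or for $k$ shortcuts in a path. For two shortcuts, its exact algorithm takes $O(n^5\log n)$ time.

We answer both questions in the negative: $\Omega(n^2)$ queries are necessary for every $2\le k\le n/2$, even on metric paths and even with randomization. For $k=2$ we match this bound up to a polylogarithmic factor, with a deterministic $n^2\log^{O(1)}n$ time algorithm for arbitrary trees and costs. For $k=2$ and metric costs, we also give a linear time $(1+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$, which is impossible for $k=3$.

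**Keywords.** Graph diameter, tree augmentation, query complexity, representative sets.

## 1 Introduction

Let $T$ be an $n$-vertex tree with positive edge weights. Any two vertices $x,y$ can be joined by a *shortcut* of cost $c(x,y)=c(y,x)\ge0$, which an oracle reports in constant time. The *$k$-Diameter-Optimally Augmenting Tree Problem* ($k$-DOAT) asks for at most $k$ shortcuts whose addition minimizes the largest distance between two vertices. An instance is *metric* if $c$ is a metric that agrees with the weights of the tree edges.

For $k=1$, Bilò [2] solved general instances in optimal $O(n^2)$ time and metric instances in $O(n\log n)$ time. Thus the triangle inequality lets an algorithm ignore almost all costs. For $k\ge2$, the best bounds we know of are due to Bilò, Gualà, Leucci, and Pepè Sciarria [3]. For constant $k$ they are:

- an exact $O(n^{2k+1}\log n)$ time algorithm;
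- for $k\ge3$, a lower bound of $\Omega(n^2)$ queries for any approximation ratio below $10/9$, on metric trees with many leaves;
- linear time algorithms for metric instances, with ratio $4$ on all trees and ratio $1+\varepsilon$ on trees with few leaves.

They leave open whether exact algorithms with $o(n^2)$ queries exist for metric 2-DOAT on trees and for metric $k$-DOAT on paths. We settle both questions, and we determine the time complexity of 2-DOAT up to a polylogarithmic factor. More precisely:

- we prove that metric $k$-DOAT on paths requires $\Omega((n-k)^2)$ queries for every $k\ge2$, even for randomized algorithms (Theorem 6);
- we solve 2-DOAT on arbitrary trees with arbitrary costs in $n^2\log^{O(1)}n$ deterministic time (Theorem 15);
- we compute a $(1+\varepsilon)$-approximate solution of metric 2-DOAT in $n\,\varepsilon^{-O(1)}$ time (Theorem 18).

So, for metric trees and constant $k$, subquadratic exact algorithms exist iff $k=1$, and subquadratic approximation schemes exist iff $k\le2$. The hidden exponents are large, and we have not tried to reduce them. The time complexity for $k\ge3$ remains open.

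**Other related work.** Große et al. [9] initiated the study of one shortcut in metric paths and trees, and Wang [17] obtained $O(n\log n)$ time on paths. Oh and Ahn [13] and Wang and Zhao [18] gave linear space algorithms for general costs. De Carufel et al. [7] considered the continuous diameter of paths and cycles. For general graphs and unbounded $k$ the problem is NP-hard [14], and approximation algorithms appear in [4, 8].

**Our approaches.** We build on the key idea of [2]. Once costs are replaced by their *graph-metric closure*, sliding an endvertex of a shortcut along the tree changes its cost by at most the distance travelled. For one shortcut, the diameter then splits into four monotone functions, as it does for metric paths [9].

For two shortcuts, our lower bound makes two of these functions with opposite monotonicity tight together. Moving the second shortcut trades one against the other, so that $\Theta(n^2)$ first shortcuts are equally good. As in [3], we then hide a cheaper one among them.

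The obstacle to a fast algorithm is that a shortest path may use both shortcuts. We show that all such paths can be replaced by paths through one *composite* shortcut. We then slide the endvertices inwards until they are blocked. The pair of vertices that blocks an endvertex reveals which pairs should use the composite. As a result, $O(n^2\log n)$ guesses of one shortcut and of a routing rule suffice.

For each guess, a constant number of vertex pairs captures all constraints on the other shortcut. These pairs take the place of the four functions. We prove this with the rank method for representative sets, which goes back to Lovász [10], and the description of tree metrics by $2\times2$ determinants (see [16]). Guesses are matched with shortcuts by range searching over separators, as in Cabello and Knauer [6].

The approximation algorithm combines the representative vertices of [2] with a branching technique of Monien [12].

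**Paper organization.** Section 2 contains preliminaries and Section 3 the lower bound. Section 4 reduces 2-DOAT to a short list of candidates. Sections 5 and 6 solve the search version and the optimization version. Section 7 presents the approximation algorithm.

## 2 Preliminaries

We use the real RAM model, and $\tilde O$ hides factors polylogarithmic in $n$. We write $d_G$ for distance in a graph $G$, $d$ for $d_T$, $[x,y]$ for the tree path from $x$ to $y$, and $D^*$ for the optimal diameter. After linear preprocessing, $d$ can be evaluated in constant time.

The *projection* of a vertex on a subtree is the closest vertex of that subtree. A *branch* is a component of $T$ minus an edge. It is rooted at its endvertex of that edge, and its *height* is the distance from the root to a deepest vertex. We set $c(x,x)=0$, so loops stand for unused shortcuts.

The *graph-metric closure* of $c$ is
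$$\bar c(x,y)=\min_{x',y'}\{d(x,x')+c(x',y')+d(y',y)\}.$$
It is symmetric and satisfies the *graph-triangle inequality* $\bar c(x,y)\le d(x,x')+\bar c(x',y)$. The next lemma is essentially from [2].

**Lemma 1.** *An instance with costs $c$ reduces in $O(n^2)$ time to the instance with costs $\bar c$.*

*Proof.* We have $\bar c\le c$. Conversely, replacing a shortcut $(x,y)$ of cost $\bar c(x,y)$ by a minimizing pair $(x',y')$ of cost $c(x',y')$ increases no distance. So the optima coincide, and solutions can be converted.

For any function $\varphi$ on the vertices, one bottom-up and one top-down pass compute $\min_{x'}\{d(x,x')+\varphi(x')\}$ for all $x$, with minimizers, in $O(n)$ time. We apply this to each row of $c$ and then to each column of the result. ∎

The *route* of $\{s,t\}$ through a shortcut $e=(x,y)$ of cost $c_e$ has length
$$r_e(s,t)=c_e+\min\{d(s,x)+d(y,t),\ d(s,y)+d(x,t)\}.$$
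The *composite* of $e=(a,b)$ and $f=(p,q)$ is the shortcut $g=(a,p)$ of cost $c_g=c_e+d(b,q)+c_f$. A route through $g$ corresponds to a walk of the same length in $T+e+f$.

**Lemma 2.** *Name the endvertices so that $d(b,q)$ is the smallest distance between an endvertex of $e$ and one of $f$. Then*
$$d_{T+e+f}(s,t)=\min\{d(s,t),\ r_e(s,t),\ r_f(s,t),\ r_g(s,t)\}.$$

*Proof.* Consider a shortest path that uses $e$, then a tree path $[x,y]$, and then $f$. If $(x,y)=(b,q)$, it is a route through $g$. Otherwise, its portion from $b$ to $q$ contains $[x,y]$ and at least one shortcut. Since $d(b,q)\le d(x,y)$, we can replace this portion by $[b,q]$. ∎

## 3 The lower bound for paths

The notation of this section is local to it. Let $k\ge2$, $m\ge1$, $n\ge6m+k+8$, and $M=400m$. We place eight *clusters* of vertices on the real line, where $0\le i,j\le m+1$ and $0\le h,l\le2m$.

| cluster | $O$ | $A$ | $S$ | $Q$ | $B$ | $C$ | $P$ | $Z$ |
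|---|---|---|---|---|---|---|---|---|
| vertices | $o$ | $a_i$ | $s$ | $q$ | $b_j$ | $t_h$ | $p_l$ | $z$ |
| position | $0$ | $M+2i$ | $3M$ | $6M$ | $8M+2j$ | $11M+2h$ | $13M+2l$ | $14M$ |

We add $n-(6m+k+8)$ further vertices to $O$, at distinct positions in $(0,1)$. The *line* is the path through all these vertices from left to right, weighted by differences of positions.

The graph $\Gamma_0$ consists of the line and the following edges of weight $M$:

- all edges $(a_i,b_j)$;
- all edges $(p_l,q)$;
- the edges $(y_r,q)$, for $k-2$ new vertices $y_1,\dots,y_{k-2}$.

For $1\le i,j\le m$, the graph $\Gamma_{ij}$ is obtained by lowering the weight of $(a_i,b_j)$ to $M-1$. Let $c_0$ and $c_{ij}$ be the shortest-path metrics of these graphs.

Contracting the clusters gives the *nominal graph*. It is the path $OASQBCPZ$ with lengths $1,2,3,2,3,2,1$, together with edges $AB$, $QP$, and $Qy_r$ of length $1$. The nominal distances are as follows.

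| | $A$ | $S$ | $Q$ | $B$ | $C$ | $P$ | $Z$ |
|---|---|---|---|---|---|---|---|
| $O$ | 1 | 3 | 4 | 2 | 5 | 5 | **6** |
| $A$ | | 2 | 3 | 1 | 4 | 4 | 5 |
| $S$ | | | 3 | 3 | **6** | 4 | 5 |
| $Q$ | | | | 2 | 3 | 1 | 2 |
| $B$ | | | | | 3 | 3 | 4 |
| $C$ | | | | | | 2 | 3 |
| $P$ | | | | | | | 1 |

Each cluster has width at most $M/100$. Hence a walk of nominal length $x$ has length at least $0.99xM$, which exceeds $6M$ if $x\ge7$. Conversely, a simple nominal path of length $x$ can be followed with length at most $(x+0.05)M$. Also, a shortest path never re-enters a cluster.

Every nominal edge is shorter by at least $2$ than any other path between its ends. It follows that all our metrics agree with the weights of the line edges. The input path is the line followed by $y_1,\dots,y_{k-2}$, with edges weighted by $c_0$. By the next lemma, it also forms a metric instance with each $c_{ij}$.

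**Lemma 3.** *The metrics $c_{ij}$ and $c_0$ differ only on $\{a_i,b_j\}$.*

*Proof.* Suppose that a shortest path of $\Gamma_{ij}$ contains $(a_i,b_j)$ and an adjacent edge. If that edge is a line edge, it lies inside $A$ or $B$, because $1\le i,j\le m$. The two edges then weigh $M+1$ and can be replaced by one edge of weight $M$. Otherwise both edges join $A$ to $B$, and the path re-enters a cluster. Both cases are impossible. ∎

**Lemma 4.** *Under $c_{ij}$, we have $D^*\le6M-1$.*

*Proof.* Add $(a_i,b_j)$, $(p_l,q)$, and all $(y_r,q)$. If $(a_i,b_j)$ costs $M-\beta$, the paths along $OABQPZ$, $SABC$, and $SQPC$ have respective lengths
$$
\begin{aligned}
o\to z:&\quad 6M+2(i+j-l)-\beta,\\
s\to t_h:&\quad 6M+2(h-i-j)-\beta,\\
s\to t_h:&\quad 6M+2(l-h).
\end{aligned}\tag{1}
$$
Here $\beta=1$, and we choose $l=i+j$. The first length is $6M-1$. The second is at most $6M-1$ if $h\le l$, and the third is at most $6M-2$ if $h>l$. The other vertices of $O$ are closer to $z$ than $o$ is. All remaining pairs have nominal distance at most $5$. ∎

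**Lemma 5.** *Under any of the metrics, a solution of diameter less than $6M$ has at most two shortcuts with both endvertices on the line. Under $c_0$ there is no such solution.*

*Proof.* In any solution, a path from $x$ to $x'$ through $w$ has length at least $c(x,w)+c(w,x')$.

A shortest path from $y_r$ to $o$ therefore visits neither another $y_{r'}$ (nominal length $2+5$) nor $z$ (nominal length $3+6$). So it starts with a shortcut from $y_r$ to the line. This accounts for $k-2$ distinct shortcuts and proves the first claim.

Now consider $c_0$. Paths through some $y_r$ that join $O$ to $Z$, $S$ to $C$, $O$ to $C$, or $S$ to $Z$ have nominal length at least $8$, $8$, $9$, or $7$, respectively. Hence all these pairs are at distance less than $6M$ in the line augmented with at most two shortcuts.

Each of these shortcuts has the cost of a shortest path of $\Gamma_0$. As in Lemma 1, we trim the initial and final line edges of this path, which increases no distance. A nonempty trimmed path is a single edge $(a_i,b_j)$ or $(p_l,q)$, or it follows $ABQP$, $ABCPQ$, or $BASQP$. The last two have nominal length $7$ and join clusters at nominal distance $3$, so they are not shortest paths. Thus each shortcut has type $AB$, $QP$, or $AP$, with nominal length $1$, $1$, or $4$.

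Without a shortcut of type $QP$, the nominal distance from $S$ to $Z$ is at least $7$. Without one of type $AB$, the same holds for $O$ and $C$. So the two shortcuts are $(a_i,b_j)$ and $(p_l,q)$ for some $i,j,l$.

The only simple nominal paths of length less than $7$ from $O$ to $Z$, or from $S$ to $C$, are those of (1), now with $\beta=0$. The pair $\{o,z\}$ forces $i+j<l$. But then both paths from $s$ to $t_l$ have length at least $6M$, a contradiction. ∎

**Theorem 6.** *Let $k\ge2$. An algorithm that solves metric $k$-DOAT on $n$-vertex paths with probability at least $2/3$ makes $\Omega((n-k)^2)$ queries in the worst case. For ratio $1+\varepsilon$, it makes $\Omega(\min\{(n-k)^2,\varepsilon^{-2}\})$ queries.*

*Proof.* Take the largest $m$ with $6m+k+8\le n$ and, in the approximate case, $2400m\varepsilon\le1$. By Lemma 4, a correct output under $c_{ij}$ has diameter less than $6M$.

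Suppose that the algorithm makes at most $N$ queries. Fix its random bits and run it under $c_0$. Mark every queried pair. If the output has at most two shortcuts with both endvertices on the line, mark these too.

If $\{a_i,b_j\}$ is unmarked, then by Lemma 3 the output under $c_{ij}$ is the same. This output either has more than two shortcuts on the line, or has the same costs as under $c_0$. By Lemma 5 it is incorrect. Choosing $(i,j)$ uniformly at random gives $2/3\le(N+2)/m^2$. ∎

## 4 Reduction to a short list of candidates

In Sections 4–6 we have $k=2$, and we assume $c=\bar c$ by Lemma 1. Fix $\lambda\ge0$. A pair of shortcuts $(e,f)$ is *feasible* if $T+e+f$ has diameter at most $\lambda$. The *search version* asks for a feasible pair, or for $\perp$ if none exists.

Given $e$, let $H=T+e$, and call $\{s,t\}$ *far* if $d_H(s,t)>\lambda$. A shortcut *serves* $\{s,t\}$ if the route through it has length at most $\lambda$.

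A *candidate* is an ordered shortcut $e=(a,b)$ together with a *rule* that labels each far pair as *direct* or *composite*. An ordered shortcut $f=(p,q)$ *completes* the candidate if $f$ serves all direct pairs and the composite $g$ serves all composite pairs. In that case $(e,f)$ is feasible, whatever the rule is. We construct a list of candidates for which a converse holds.

### 4.1 The candidates

Ties are broken arbitrarily. A candidate is omitted if its definition refers to a vertex or pair that does not exist.

**Type 0.** For every $e$, label all far pairs direct.

**Type 1.** For every $e=(a,b)$ with $a\ne b$, let $h$ be the height of the branch rooted at $a$ that is cut off by the first edge of $[a,b]$. A far pair is composite iff it has a vertex within tree distance $h$ of $a$.

**Type 2.** For every branch $B$, fix a deepest vertex $z$ and let $\Delta=\max_{s\in B}d(z,s)$. For every $b\notin B$, let $t_1$ maximize $d(b,t)$ subject to $d(z,t)>\lambda$. Define $t_2$ in the same way, among the vertices whose projection on $[z,b]$ strictly precedes that of $t_1$. We take three choices of $a$: the last vertex of $[z,b]$ satisfying, respectively,
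$$d(z,a)\le\Delta/2,\qquad d(z,a)+c(a,b)+d(b,t_i)\le\lambda\quad(i=1,2).$$
For each choice, let $e=(a,b)$. A far pair is composite iff it meets $B$.

**Type 3.** Fix a heavy-light decomposition of $T$ [15]. Every vertex is incident to at most two heavy edges, and every path has $O(\log n)$ light edges. For $e=(a,b)$ with $a\neq b$, let $K(e)$ consist of $b$ and the endvertices of the light edges of $[a,b]$.

Let $V_x$ be the set of vertices whose projection on $[a,b]$ is $x$, and let $w(s)$ be the distance from $s$ to $[a,b]$. Fix $v\in K(e)$. Call $t$ *bound* if
$$d(v,b)+c_e+d(a,t)<d(v,t).$$
This depends only on the projection of $t$, and no vertex of $V_v$ is bound.

Given a direction around the cycle of $H$ and a vertex $s\notin V_v$, let $\theta(s)$ be the length of the arc from $v$ to the projection of $s$. Let
$$\Lambda=\max\{w(s)-\theta(s)+w(t)\mid \{s,t\}\text{ far},\ s\notin V_v,\ t\in V_v\},$$
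and let $(s^*,t^*)$ attain this maximum.

A rule of type 3 orders each far pair, and labels it composite iff its second vertex is bound. If the pair meets $V_v$, a vertex of $V_v$ is put second. The other pairs are ordered in one of two ways.

- *Rule $R(u)$, for $u\in[a,b]\setminus\{v\}$.* If the pair meets $V_u$, put a vertex of $V_u$ first. Otherwise, order it as $(s,t)$ if $d_H(s,u)+d_H(v,t)\le\lambda$, and as $(t,s)$ if not.
- *Rule $R(\theta)$.* Name the vertices $x,x'$ so that $\theta(x)\le\theta(x')$. Put $x'$ first iff
$$w(x')+\theta(x')+d_H(v,x)+\Lambda\le2\lambda.\tag{2}$$

For every $e$ and $v\in K(e)$ we take up to six rules. We pick one far pair disjoint from $V_v$ and take $R(u)$ for the projection $u$ of each of its vertices. For each of the two directions, we take $R(\theta)$, and $R(u)$ for the projection $u$ of $s^*$.

There are $O(n^2\log n)$ candidates in total.

### 4.2 Minimal feasible pairs

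Suppose that a feasible pair exists. Choose one, $(e,f)$, whose four endvertices span a subtree with as few edges as possible. Name $e=(a,b)$ and $f=(p,q)$ as in Lemma 2, so that every far pair is served by $f$ or $g$. The following lemma describes what stops an endvertex from sliding.

**Lemma 7.** *Let $(x,y)$ be one of the two shortcuts, and let $H'$ be $T$ plus the other one. Suppose that the branch $Z$ rooted at $x$ and cut off by the edge $(x,x')$ contains none of the other three endvertices. Then there is $t\notin Z$ such that every deepest vertex $z$ of $Z$ satisfies $d_{H'}(z,t)>\lambda$ and*
$$d(z,x)+c(x,y)+d_{H'}(y,t)\ \le\ \lambda\ <\ d(z,x')+c(x',y)+d_{H'}(y,t).$$
*The right-hand side exceeds the left-hand side by at most $2d(x,x')$.*

*Proof.* By minimality, some pair $\{s,t\}$ has distance more than $\lambda$ in $H'+(x',y)$, and hence in $H'$. By feasibility, we can name its vertices so that
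$$d_{H'}(s,x)+c(x,y)+d_{H'}(y,t)\le\lambda.$$

The edge $(x,x')$ is a bridge of $H'$. If $s\notin Z$, this walk reaches $x$ through $x'$, and the graph-triangle inequality gives a walk through $(x',y)$ that is no longer. So $s\in Z$. If also $t\in Z$, the walk visits $x$ twice and has length at least $d(s,t)>\lambda$. So $t\notin Z$.

Replacing $s$ by $z$ preserves $d_{H'}(s,t)>\lambda$ and the strict inequality. The pair $\{z,t\}$ must then use $(x,y)$. It does so from $x$ to $y$, since every path of $H'$ from $z$ to $y$ contains $x$. The last claim is the graph-triangle inequality. ∎

If $f$ serves all far pairs, it completes a candidate of type 0. So assume that some pair with $d(s,t)>\lambda$ is served by neither $e$ nor $f$. This assumption is symmetric in $e$ and $f$. Name the pair so that $d(s,a)+c_g+d(p,t)\le\lambda$. Comparing this with the routes through $f$ and through $e$ gives
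$$d(a,q)>c_e+d(b,q),\qquad d(p,b)>c_f+d(b,q).\tag{3}$$
In particular, neither $a$ nor $p$ lies on $L=[b,q]$. We distinguish two cases, according to the components of the forest $T-L$ obtained by deleting the vertices of $L$.

### 4.3 The case of different components

**Lemma 8.** *If $a$ and $p$ lie in different components of $T-L$, then $f$ completes a candidate of type 1 or 2.*

*Proof.* Let $X\ni a$ and $Y\ni p$ be the two components, and let $v_a,v_p$ be the projections of $a,p$ on $L$. By (3), $d(v_p,p)>d(v_p,q)$. Hence $d(s,p)>d(s,q)$ for every $s\notin Y$. This has two consequences.

First, distances between vertices outside $Y$ are the same in $H'=T+f$ as in $T$. Second, every far pair can be ordered as $(s,t)$ with
$$t\in Y\quad\text{and}\quad\min\{d(s,q),\ d(s,a)+c_e+d(b,q)\}+c_f+d(p,t)\le\lambda.\tag{4}$$
Indeed, the inequality says that $f$ or $g$ serves the pair. If $t\notin Y$, it would give $d_H(s,t)\le\lambda$.

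Let $B=\{s\mid d(s,a)+c_e+d(b,q)<d(s,q)\}$. The difference $d(s,q)-d(s,a)$ depends only on the projection of $s$ on $[a,q]$, and it decreases along this path. Moreover, $a\in B$ by (3), and $v_a\notin B$. So $B$ is a branch with $a\in B\subseteq X$. Every $s\in B$ satisfies
$$d(s,a)+c_e+d(b,v_a)<d(s,v_a),\qquad\text{and hence}\qquad d(s,a)<d(s,b).\tag{5}$$

By (4), $g$ serves every far pair that meets $B$, with the vertex of $B$ routed to $a$, and $f$ serves all other far pairs. So the type 2 rule for $B$ is correct. It remains to show that $a$ is one of the three choices for $(B,b)$, or that the type 1 rule is correct.

Let $(a,a')$ be the first edge of $[a,b]$ and $\delta$ its weight. It cuts off a branch $Z\subseteq B$ rooted at $a$, of height $h$. Lemma 7 gives a vertex $t$ such that $d_{H'}(z,t)>\lambda$ for each deepest $z\in Z$, and
$$h+c_e+d_{H'}(b,t)\le\lambda<h+2\delta+c_e+d_{H'}(b,t).\tag{6}$$
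We have $t\notin B$. Otherwise, (5) gives $d_{H'}(b,t)=d(b,t)>d(a,t)$, and so $d(z,t)\le\lambda$.

We claim that
$$d(s,a)<h+2\delta\quad\text{for every }s\in B\text{ such that }d_{H'}(s,t)>\lambda\text{ or }t\notin X.\tag{7}$$
By (5), a path from $s$ gains nothing by crossing $e$ from $b$ to $a$. Feasibility therefore gives
$$\min\{d_{H'}(s,t),\ d(s,a)+c_e+d_{H'}(b,t)\}\le\lambda.$$
If $t\notin X$, all paths of $H'$ from $s$ to $t$ contain $v_a$, so the second term is the smaller one by (5). Under either hypothesis of (7), the second term is thus at most $\lambda$, and (6) proves the claim.

Next, let $s$ be a deepest vertex of $B$. The edge that cuts off $B$ is a bridge of $H'$, so $d_{H'}(s,t)\ge d_{H'}(z,t)>\lambda$, and (7) applies. Suppose that $s\notin Z$, and let $s'\ne a$ be its projection on $[a,b]$. Then $d(s,s')\ge d(z,s')\ge h+\delta$, so $d(s,a)\ge h+2\delta$, a contradiction. Hence we may take $z$ to be the deepest vertex of $B$ fixed in Section 4.1. In particular, $a$ and $a'$ are consecutive on $[z,b]$.

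Let $r=\max_{s\in B}d(s,a)\ge h$. There are three cases.

*Case $t\notin X$ and $r=h$.* We show that the type 1 rule is correct. Its direct pairs avoid $B$, so $f$ serves them. Its composite pairs that meet $B$ are served by $g$. Let $\{x,y\}$ be a far pair avoiding $B$, with $d(x,a)\le h$. As $y\notin Z$,
$$d_H(z,y)=h+d_H(a,y)\ge d_H(x,y)>\lambda.$$
So $\{z,y\}$ is far, and $h+c_g+d(p,y)\le\lambda$. Therefore $g$ serves $\{x,y\}$.

*Case $t\notin X$ and $r>h$.* The maximum $r$ is attained outside $Z$, so $\Delta=h+r$. By (7), $h<\Delta/2<h+\delta$. Thus $a$ is the first of the three choices.

*Case $t\in X$.* Here $d(z,t)>\lambda$ and $d_{H'}(b,t)=d(b,t)$. All vertices of $Y$ have the same projection on $[z,b]$, and the projections of the vertices of $X$ strictly precede it. Let $i=1$ if $t_1\notin Y$, and $i=2$ otherwise. Then $t_i$ exists, $t_i\notin Y$, and $d(b,t_i)\ge d(b,t)$.

By (4), the pair $\{z,t_i\}$ is not far. Since $d(z,t_i)>\lambda$ and $a\in[z,b]$, it crosses $e$ from $a$ to $b$. Together with Lemma 7, this gives
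$$d(z,a)+c(a,b)+d(b,t_i)\le\lambda<d(z,a')+c(a',b)+d(b,t_i).$$
By the graph-triangle inequality, $d(z,x)+c(x,b)$ is non-decreasing as $x$ moves along $[z,b]$. So $a$ is the choice associated with $t_i$. ∎

### 4.4 The case of a common component

**Lemma 9.** *If $a$ and $p$ lie in the same component of $T-L$, then, possibly after exchanging $e$ and $f$, the shortcut $f$ completes a candidate of type 3.*

*Proof.* Let $v$ be the common projection of $a$ and $p$ on $L$. Let $u\ne v$ be the vertex at which $[v,a]$ and $[v,p]$ part. Then $p\in V_u$ and $q\in V_v$. Put
$$\pi=d(u,p),\qquad\kappa=d(q,v),\qquad\ell=\pi+c_f+\kappa,\qquad\mu=d_H(u,v).$$

We first decide which shortcut is called $e$. If $v\notin\{b,q\}$, one of the three edges leaving $v$ towards $u$, $b$, and $q$ is light. So $v\in K(e)\cup K(f)$ in all cases, and we may assume $v\in K(e)$. If $q=v$ and $\ell<\mu$, we exchange $e$ and $f$. After this exchange $v=b\in K(e)$. Moreover, the new $\ell$ is at least the old $\mu$, and the new $\mu$ is at most the old $\ell$. Hence we may assume that $v\in K(e)$, and that $\ell\ge\mu$ or $q\ne v$.

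Call an ordered far pair $(s,t)$ *forward* if
$$d_H(s,p)+c_f+d_H(q,t)\le\lambda.$$
By feasibility, each far pair has a forward order. It has only one, since the expressions for the two orders sum to at least $2d_H(s,t)>2\lambda$.

A forward pair is therefore served with $s$ routed to $p$. The routes through $f$ and $g$ then differ only in their parts from $q$ to $t$. So $g$ serves the pair if $t$ is bound, and $f$ serves it otherwise. It suffices to find a listed rule that produces the forward order of every far pair with two distinct projections.

Every forward pair $(s,t)$ has the following properties.

**(a)** *If $s\in V_v$ then $t\in V_v$, and if $t\in V_u$ then $s\in V_u$.* Otherwise, the paths of $H$ from $s$ to $p$ and from $q$ to $t$ share $v$ or $u$, which gives $d_H(s,t)\le\lambda$.

**(b)** *If $s\notin V_u$ and $t\notin V_v$, then*
$$d_H(s,u)+d_H(v,t)\le\lambda-\ell\qquad\text{and}\qquad d_H(t,u)+d_H(v,s)>\lambda+\ell.$$
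The first inequality restates that the pair is forward. The second follows because the two left-hand sides sum to more than $2\lambda$.

By (a) and (b), the rule $R(u)$ is correct, so we are done whenever it is listed. There are two cases.

*Case $\ell\ge\mu$.* Some forward pair is not served by $f$. Its second vertex is bound, so by (a) the pair avoids $V_v$. Hence a far pair avoiding $V_v$ was picked in Section 4.1. In its forward order $(s,t)$ we have $s\in V_u$, since otherwise (b) gives $d_H(s,t)\le\lambda-\ell+\mu\le\lambda$. So $R(u)$ is listed.

*Case $\ell<\mu$ and $q\ne v$.* If $(s,t)$ is forward, no shortest path of $H$ from $s$ to $p$ contains $v$. Otherwise, as $\kappa<\mu$,
$$d_H(s,p)+d_H(q,t)\ge d_H(s,v)+\mu+d_H(v,t)-\kappa>\lambda.$$
Thus $s\notin V_v$ and, for either direction of the cycle,
$$
\begin{aligned}
d_H(s,p)&=w(s)+|\theta(s)-\theta(u)|+\pi&&\text{if }s\notin V_u,\\
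|d_H(s,p)-w(s)|&\le\pi&&\text{if }s\in V_u.
\end{aligned}\tag{8}
$$

Apply Lemma 7 at $q$ with the first edge of $[q,v]$, whose weight is at most $\kappa$. We obtain a forward pair $(s_0,z)$ with $z\in V_v$ and $w(z)=d(z,q)+\kappa$, such that
$$\lambda<d(z,q)+2\kappa+c_f+d_H(p,s_0)\le w(z)+\ell+w(s_0)+|\theta(s_0)-\theta(u)|.$$
Choose the direction for which $\theta(s_0)\le\theta(u)$. Then $\Lambda$ is defined and
$$\Lambda+\theta(u)+\ell>\lambda.\tag{9}$$

If $s^*\in V_u$, then $R(u)$ is listed. Otherwise, $(s^*,t^*)$ is forward by (a). Using (8) and $d_H(q,t^*)\ge w(t^*)-\kappa$, we get
$$\Lambda+\theta(u)+\ell-2\kappa\le\lambda.\tag{10}$$
We show that $R(\theta)$ is then correct. Pairs meeting $V_v$ are handled by (a). So let $\{x,x'\}$ be a far pair avoiding $V_v$, with $\theta(x)\le\theta(x')$.

Suppose that $(x',x)$ is forward. By (8),
$$w(x')+\theta(x')-\theta(u)+d_H(v,x)+\ell-2\pi\le\lambda.$$
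Adding (10) and using $\ell\ge\pi+\kappa$ yields (2).

Suppose instead that $(x,x')$ is forward. Then $\theta(x')\ge\theta(u)$, since otherwise (8) gives
$$d_H(x,p)+d_H(q,x')\ge w(x)+\theta(x')-\theta(x)+w(x')\ge d_H(x,x')>\lambda.$$
Therefore
$$w(x')+\theta(x')-\theta(u)+d_H(v,x)\ \ge\ d_H(x',u)+d_H(v,x)\ >\ \lambda+\ell.$$
The last inequality is (b) if $x\notin V_u$. If $x\in V_u$, it holds because the middle expression is at least $d_H(x,x')+\mu$. Adding (9) shows that (2) fails, as required. ∎

Lemmas 8 and 9, together with the candidates of type 0, prove the following.

**Lemma 10.** *A feasible pair exists iff one of the $O(n^2\log n)$ listed candidates can be completed.*

## 5 The algorithm for the search version of 2-DOAT

A *record* is a tuple of $O(1)$ vertices and real numbers. A *linear form* on two records is a linear combination, with constant coefficients, of $\lambda$, their numbers, and the tree distances among their vertices. A *linear test* is a Boolean combination of $O(1)$ inequalities between linear forms. We evaluate such tests in batches, following [6].

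**Lemma 11.** *Let $\mathcal A,\mathcal B$ be lists of $\tilde O(n^2)$ records, and fix a linear test. In $\tilde O(n^2)$ time we can compute pairs of sublists $(\mathcal A_i,\mathcal B_i)$, of total size $\tilde O(n^2)$, such that $\bigcup_i\mathcal A_i\times\mathcal B_i$ is the set of pairs passing the test. In the same time we can find, for every $\alpha\in\mathcal A$, a passing $\beta\in\mathcal B$ that maximizes a given linear form, if there is one.*

*Proof.* In a centroid decomposition of $T$, each vertex $x$ has $O(\log n)$ ancestors $z$, including itself. Give $x$ at $z$ a *label*, namely the positive index of the child piece of $z$ containing $x$. If $x=z$, use the label $-1$ in $\mathcal A$ and $-2$ in $\mathcal B$. A vertex $x$ of $\alpha$ and a vertex $y$ of $\beta$ have exactly one common ancestor $z$ at which their labels differ, and $d(x,y)=d(x,z)+d(z,y)$.

For each record, enumerate the arrays $(z_{ij})$ that guess this ancestor for the $i$-th vertex of $\alpha$ and the $j$-th vertex of $\beta$. This makes $\log^{O(1)}n$ copies of each record. Group the copies by array, and add to the test the condition that the labels differ at every $z_{ij}$.

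Within a group, each linear form splits into a term depending on $\alpha$ and a term depending on $\beta$. The test becomes a disjunction of $O(1)$ conjunctions of comparisons between a key of $\alpha$ and a key of $\beta$. We sort the keys and replace them by their ranks. Each conjunction is now an orthogonal range query in constant dimension. The canonical sets of a range tree, paired with the queries that use them, are the required sublists.

Finally, the form to be maximized splits on each $\mathcal A_i\times\mathcal B_i$, so one scan of $\mathcal B_i$ serves all of $\mathcal A_i$. ∎

The condition that a shortcut serves a pair involves a minimum over two orientations. For far pairs we can remove this minimum. Define
$$\Psi_{s,t}(x,y)=d(s,x)+d(s,y)+d(t,x)+d(t,y)-d(s,t).$$

**Lemma 12.** *If $d(s,t)>\lambda$, a shortcut $(x,y)$ of cost $\gamma\ge0$ serves $\{s,t\}$ iff $\Psi_{s,t}(x,y)-d(x,y)\le\lambda-\gamma$.*

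*Proof.* Let $\sigma_1\le\sigma_2$ be the two sums $d(s,x)+d(t,y)$ and $d(s,y)+d(t,x)$, and let $\sigma_3=d(s,t)+d(x,y)$. The left-hand side equals $\sigma_1+\sigma_2-\sigma_3$.

By the four-point condition [5], the two largest of the three sums are equal. So $\sigma_2\ge\sigma_3$, and the stated inequality implies $\sigma_1\le\lambda-\gamma$. Conversely, $\sigma_1\le\lambda-\gamma$ implies $\sigma_1<\sigma_3$, and hence $\sigma_2=\sigma_3$. ∎

View the edges of $T$ as segments. A subset $R$ of a set $F$ of vertex pairs *represents* $F$ if the maxima of $\Psi_{s,t}(x,y)$ over $R$ and over $F$ agree for all points $x,y$ of $T$. The empty set represents itself.

**Lemma 13.** *Every set $F$ is represented by at most $16$ pairs. Given such representatives of $F_1$ and $F_2$, we can compute one of $F_1\cup F_2$ in constant time.*

*Proof.* Let $\{s_i,t_i\}$, for $1\le i\le r$, form an inclusion-minimal representing subset. By minimality, the $i$-th pair is the unique maximizer within this subset at some points $(x_i,y_i)$. Subdivide $T$ at all these points, root it, and number its vertices by distinct positive integers $\mathrm{id}(v)$. Let $\mathrm{dep}$ denote distance from the root.

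For a real parameter $\tau>1$, put
$$\xi_s=\sum_v \mathrm{id}(v)\,\tau^{-2\,\mathrm{dep}(\mathrm{parent}(v))},\qquad \xi'_x=\xi_x-\tau^{-2\,\mathrm{dep}(x)},$$
where $v$ ranges over the ancestors of $s$, including $s$ and excluding the root. The matrix
$$E(s,x)=\tau^{\mathrm{dep}(s)+\mathrm{dep}(x)}(\xi_s-\xi'_x)$$
has rank at most $2$.

Let $z$ be the lowest common ancestor of $s$ and $x$. In $\xi_s-\xi'_x$, the terms of the common ancestors cancel. The leading term is $(\alpha-\beta)\tau^{-2\,\mathrm{dep}(z)}$. Here $\alpha$ is the number of the child of $z$ towards $s$, or $0$ if $s=z$. Likewise $\beta$ is the number of the child towards $x$, or $-1$ if $x=z$. Since $\alpha\neq\beta$, we have $|E(s,x)|=\Theta(\tau^{d(s,x)})$ as $\tau\to\infty$.

Now consider the $r\times r$ matrix
$$N_{ij}=\tau^{-d(s_j,t_j)}\,E(s_j,x_i)\,E(s_j,y_i)\,E(t_j,x_i)\,E(t_j,y_i).$$
Up to a scaling of its columns, it is an entrywise product of four matrices of rank at most $2$. So its rank is at most $16$. On the other hand, $|N_{ij}|=\Theta(\tau^{\Psi_{s_j,t_j}(x_i,y_i)})$. For large $\tau$ the matrix is thus strictly diagonally dominant, and hence nonsingular. Therefore $r\le16$.

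To merge two representatives, take their union and delete redundant pairs one at a time. Projecting $x$ or $y$ on the subtree spanned by the at most $64$ vertices involved changes all functions by the same amount. This subtree splits into $O(1)$ paths such that all functions are affine on the product of any two of them. So redundancy is decided by $O(1)$ linear programs of constant size. ∎

**Theorem 14.** *The search version of 2-DOAT can be solved in $\tilde O(n^2)$ time.*

*Proof.* We first build the candidates. Heights, deepest vertices, and the values $\Delta$ of all branches take $O(n^2)$ time.

The value $w(s)=(d(s,a)+d(s,b)-d(a,b))/2$ is a linear form. So is the position $d(s,a)-w(s)$ of the projection of $s$ on $[a,b]$. The values $d_H$ and $\theta$ are linear forms in each of $O(1)$ cases, and linear tests distinguish these cases. Membership in a branch is decided by comparing the distances to the two ends of its cut edge.

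Consequently, $O(1)$ applications of Lemma 11 find all the vertices $t_1,t_2$ and all the far pairs required in Section 4.1. The vertices $a$ of type 2 are found by binary search, using the monotonicity noted in the proof of Lemma 8.

Each candidate is now a record. For each kind of rule, being a direct far pair and being a composite far pair are linear tests. We apply Lemma 11 to the candidates and all pairs of vertices. By Lemma 13, we compute a representative of each $\mathcal B_i$ and merge it into the representative kept for each candidate of $\mathcal A_i$. In $\tilde O(n^2)$ time, every candidate obtains at most $16$ pairs representing its direct pairs, and at most $16$ representing its composite pairs.

We append these pairs to the record. By Lemma 12, whether $f=(p,q)$ completes the candidate is a linear test between this record and $(p,q,c_f)$. A last application of Lemma 11 finds a completed candidate, if there is one. Correctness follows from Lemma 10. ∎

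## 6 The algorithm for 2-DOAT

We find $D^*$ by Megiddo's parametric search [11].

**Theorem 15.** *2-DOAT with arbitrary costs can be solved deterministically in $n^2\log^{O(1)}n$ time.*

*Proof.* The algorithm of Theorem 14 uses $\lambda$ only to compare affine functions of $\lambda$. These comparisons occur in the binary searches of type 2, and when keys are sorted in the $O(1)$ applications of Lemma 11. The binary searches are mutually independent, and so are the sorts within one application. With sorting networks of depth $O(\log^2n)$ [1], the comparisons form $O(\log^2n)$ rounds of $\tilde O(n^2)$ independent comparisons.

First test $\lambda=0$. If it is infeasible, maintain values $\lambda^-<D^*\le\lambda^+$, initially $0$ and the diameter of $T$. We simulate the algorithm for all $\lambda\in(\lambda^-,\lambda^+)$ at once. In each round, sort the values of $\lambda$ at which a comparison changes its outcome. A binary search with $O(\log n)$ calls to Theorem 14 shrinks the open interval until it contains none of them. This resolves the round.

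At the end, the algorithm gives the same answer on the whole open interval. This answer is $\perp$, because $\lambda^-<D^*$. Hence $D^*=\lambda^+$. One more call yields an optimal pair, which Lemma 1 converts to the original costs. There are $O(\log^3n)$ calls in total. ∎

## 7 The $(1+\varepsilon)$-approximation algorithm for metric 2-DOAT

In this section $c$ is metric. Thus $c\le d$, and the graph-triangle inequality holds without preprocessing. Let $D$ be the diameter of $T$.

**Lemma 16.** $D\le8D^*$.

*Proof.* Take a shortest-path tree of an optimally augmented graph and delete its shortcuts. This partitions the vertices into at most three subtrees of $T$, each of diameter at most $2D^*$. A path of $T$ consists of at most one subpath in each subtree and at most two other edges. By the triangle inequality, every edge of $T$ weighs at most $D^*$. ∎

Let $0<\varepsilon\le1/2$ and $\eta=\varepsilon D/104$, so that $13\eta\le\varepsilon D^*$.

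**Lemma 17.** *In $O(n/\varepsilon^6)$ time we can compute a set $W$ of $O(\varepsilon^{-6})$ vertices such that, for any two shortcuts $e,f$, the diameter of $G=T+e+f$ is at most $\max_{s,t\in W}d_G(s,t)+6\eta$.*

*Proof.* Root $T$. Let $A_j(s)$ be the highest ancestor of $s$, possibly $s$ itself, of depth at least $j\eta$. Then $\mathrm{dep}(\mathrm{lca}(s,x))\ge j\eta$ iff $A_j(s)$ and $A_j(x)$ exist and coincide.

For each tuple $(j_0,\dots,j_5)$ of integers in $[0,D/\eta+1]$, grow a search tree. Each node carries *prohibitions* $(i,v)$, at most one for each $i\in\{1,\dots,5\}$, and the root carries none. If possible, the node selects a vertex $s'$ with $\lfloor\mathrm{dep}(s')/\eta\rfloor=j_0$ such that no prohibition $(i,v)$ has $A_{j_i}(s')=v$. It adds $s'$ to $W$. For each $i$ without a prohibition for which $A_{j_i}(s')$ exists, it creates a child with the extra prohibition $(i,A_{j_i}(s'))$. Each search tree has $O(1)$ nodes, which gives the time and size bounds.

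Given vertices $s,x_1,\dots,x_5$, set
$$j_0=\lfloor\mathrm{dep}(s)/\eta\rfloor,\qquad j_i=\lfloor\mathrm{dep}(\mathrm{lca}(s,x_i))/\eta\rfloor+1.$$
We descend through nodes whose prohibitions all have the form $(i,A_{j_i}(x_i))$. The vertex $s$ respects these, so each such node selects some $s'$. If $A_{j_i}(s')=A_{j_i}(x_i)$ for some $i$, we move to the corresponding child. When the descent stops, $\mathrm{dep}(\mathrm{lca}(s',x_i))<j_i\eta$ for all $i$. Hence $d(s',x_i)\ge d(s,x_i)-3\eta$ for all $i$.

Now $d_G(s,t)$ is the minimum of $d(s,t)$ and the values $d(s,x)+d_G(x,t)$ over the four endvertices $x$. Taking these endvertices and $t$ as $x_1,\dots,x_5$, we replace $s$ by a vertex of $W$ and lose at most $3\eta$. We then replace $t$ in the same way. ∎

The subtree $\Sigma$ spanned by $W$ is a union of at most $|W|$ paths of length at most $D$. Scanning them gives a set $U$ of $O(|W|/\varepsilon)$ vertices of $\Sigma$ such that every vertex of $\Sigma$ is within distance $\eta$ of $U$. For a vertex $x$, let $\bar x$ be its projection on $\Sigma$, and choose $\nu(x)\in U$ with $d(\bar x,\nu(x))\le\eta$.

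The *class* of a shortcut $(a,b)$ with $a\in U$ is
$$\big(a,\ \nu(b),\ \lfloor(c(a,b)+d(b,\bar b))/\eta\rfloor\big).$$
There are $\varepsilon^{-O(1)}$ classes. For each ordered pair of nonempty classes, the algorithm selects members $(a,b)$ and $(p,q)$ that minimize $c(a,b)+d(b,q)+c(p,q)$. It evaluates the largest distance between vertices of $W$ in the augmented graph, and it returns the pair with the smallest value.

**Theorem 18.** *A $(1+\varepsilon)$-approximate solution of metric 2-DOAT can be computed in $n\,\varepsilon^{-O(1)}$ time.*

*Proof.* The two classes fix $a$ and $p$, so each selection takes $O(n)$ time by the two passes used in Lemma 1. Each evaluation takes $O(|W|^2)$ time. This proves the time bound.

Name an optimal pair $(a,b),(p,q)$ as in Lemma 2. For $s\in W$ we have $d(s,a)=d(s,\bar a)+d(\bar a,a)$, so the graph-triangle inequality gives
$$d(s,\nu(a))+c(\nu(a),b)\le d(s,a)+c(a,b)+2\eta.$$
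The same holds for $p$. Thus sliding $a$ to $\nu(a)$ and $p$ to $\nu(p)$ increases each of $r_e,r_f,r_g$ by at most $4\eta$ on pairs of $W$.

Replace the two resulting shortcuts by those selected for their classes. On pairs of $W$, the values $r_e$ and $r_f$ increase by at most $3\eta$, and $r_g$ does not increase. So the returned pair has value at most $D^*+7\eta$. By Lemma 17, its diameter is at most $D^*+13\eta\le(1+\varepsilon)D^*$. ∎

## References

1. K. E. Batcher. Sorting networks and their applications. *AFIPS Spring Joint Computer Conference*, 1968.
2. D. Bilò. Almost optimal algorithms for diameter-optimally augmenting trees. *ISAAC*, 2018. arXiv:1809.08822.
3. D. Bilò, L. Gualà, S. Leucci, and L. Pepè Sciarria. Finding diameter-reducing shortcuts in trees. *J. Comput. Syst. Sci.* 153:103658, 2025. Quoted from arXiv:2305.17385.
4. D. Bilò, L. Gualà, and G. Proietti. Improved approximability and non-approximability results for graph diameter decreasing problems. *Theor. Comput. Sci.* 417, 2012.
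5. P. Buneman. A note on the metric properties of trees. *J. Combin. Theory Ser. B* 17, 1974.
6. S. Cabello and C. Knauer. Algorithms for graphs of bounded treewidth via orthogonal range searching. *Comput. Geom.* 42, 2009.
7. J.-L. De Carufel, C. Grimm, A. Maheshwari, and M. Smid. Minimizing the continuous diameter when augmenting paths and cycles with shortcuts. *SWAT*, 2016.
8. F. Frati, S. Gaspers, J. Gudmundsson, and L. Mathieson. Augmenting graphs to minimize the diameter. *Algorithmica* 72, 2015.
9. U. Große, J. Gudmundsson, C. Knauer, M. Smid, and F. Stehn. Fast algorithms for diameter-optimally augmenting paths and trees. arXiv:1607.05547, 2016.
10. L. Lovász. Flats in matroids and geometric graphs. *Combinatorial Surveys*, Academic Press, 1977.
11. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM* 30, 1983.
12. B. Monien. How to find long paths efficiently. *Ann. Discrete Math.* 25, 1985.
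13. E. Oh and H.-K. Ahn. A near-optimal algorithm for finding an optimal shortcut of a tree. *ISAAC*, 2016.
14. A. A. Schoone, H. L. Bodlaender, and J. van Leeuwen. Diameter increase caused by edge deletion. *J. Graph Theory* 11, 1987.
15. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 1983.
16. D. Speyer and B. Sturmfels. The tropical Grassmannian. *Adv. Geom.* 4, 2004.
17. H. Wang. An improved algorithm for diameter-optimally augmenting paths in a metric space. *WADS*, 2017.
18. H. Wang and Y. Zhao. Algorithms for diameters of unicycle graphs and diameter-optimally augmenting trees. *WALCOM*, 2021. arXiv:2011.09591.
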